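# The Convergence Order of the Weight Method for Bader Charge Integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weight method of Yu and Trinkle integrates a function over the basins of attraction of a density that is known only on a grid. Its error is reported to be quadratic in the grid spacing $h$, but this has been proved only in one dimension. We show that quadratic convergence fails in every dimension $d\ge2$ and on every lattice: for a generic smooth density with several maxima, the error in each Bader charge is not $O(h^{1+\epsilon})$ for any $\epsilon>0$. We then compute the term of order $h$ for all planar Morse densities without saddle connections and, under eigenvalue conditions, in every dimension. With a saddle connection, the order can be arbitrarily close to zero. Finally, we explain the quadratic rates seen in experiments. They were measured on the Laplacian of the density, whose error is quadratic because of an exact discrete identity.

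## 1 Introduction

Bader partitioning (Bader, 1990) assigns each point of space to the maximum of the electron density that it reaches under gradient ascent. The charge of an atom is the integral of the density over its basin. Since the density is usually available only on a grid, the basins must be approximated. The on-grid and near-grid methods (Henkelman et al., 2006; Tang et al., 2009) assign each grid point to one basin. The *weight method* (Yu and Trinkle, 2011) instead divides each grid cell among its higher neighbors and propagates the resulting fractions.

The weight method needs only one pass through the sorted grid. Its main reported advantage is an error of order $h^2$, against order $h$ for the near-grid method, and later work relies on this rate (Yu et al., 2011). Yu and Trinkle prove the rate in one dimension and support it numerically in three. To our knowledge, it has been neither proved nor disproved for $d\ge2$.

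The one-dimensional case is misleading. There a basin boundary is a critical point, at which the flow stops. In higher dimensions the flow runs along the boundary, and dividing cells among neighbors spreads mass across it. The question is whether the resulting gains and losses cancel to second order.

### 1.1 Main Contributions

We answer this question in the negative.

1. **The Laplacian test:** In Section 3, we show that the usual accuracy test has error $O(h^2)$ however slowly the basins converge.

2. **Failure of quadratic convergence:** In Section 4, we prove that the Bader charges of a generic density converge with order at most one, for all $d\ge2$ and all lattices. We also construct Morse densities for which the order is arbitrarily small.

3. **The first-order term:** In Section 5, we identify the leading error as a flux through the basin boundary. The order is exactly one for generic planar densities, and we evaluate the constant in closed form for an example.

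### 1.2 Other Related Work

The weight method is an upwind scheme. Hydrologists use closely related multiple flow direction algorithms (Freeman, 1991; Quinn et al., 1991), for which Coatléven (2020) developed a convergence theory based on overland flow models. Our Markov chain representation follows Delarue and Lagoutière (2011). For the analysis of the leading term we use modified equations (Warming and Hyett, 1974) and adjoint error representations (Giles and Süli, 2002).

Monotone schemes are known to have first-order truncation error (Harten et al., 1976). This does not decide the present question, because the one-dimensional weight method is monotone and still integrates to second order.

To keep discrete paths on one side of a basin boundary, we use the repulsion argument of Zhang and Chen (2026), in which geometric growth of the normal coordinate absorbs the error of each step. Lemma A.2(b) is a version for random steps.

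## 2 Problem Setup and Background

Let $\Lambda\subset\mathbb R^d$ be a lattice with $d\ge2$, and let $M=\mathbb R^d/L\Lambda$ for a fixed $L>0$. The grid is $h\Lambda/L\Lambda$, where $h=L/N$ and the integer $N$ tends to infinity. Constants $c,C>0$, and those hidden in $\lesssim$, do not depend on $h$. We write $t_+=\max(t,0)$ and $\delta_eu(x)=u(x+he)-u(x)$.

Let $V$ be the Voronoi cell of $\Lambda$, and let $\mathcal N$ be the set of $e\in\Lambda$ whose cells share a facet with $V$. If that facet has area $s_e$, put $c_e=s_e/(|e||V|)$. Sums over $e$ run over $\mathcal N$. We have $c_{-e}=c_e$, and each facet is symmetric about $e/2$, so the divergence theorem gives
$$\sum_e c_e\,ee^T=2I. \tag{1}$$

**Assumption 1** (Morse density). *The density $\rho\in C^\infty(M)$ is positive, and its Hessian is nonsingular at every critical point.*

This assumption is in force throughout. Integrands $g$ are also smooth.

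### 2.1 Bader Partitioning

Let $\Phi_t$ be the flow of $v=\nabla\rho$. Fix a local maximum $m$, with basin $A=\{x:\Phi_tx\to m\}$. The basins of all the maxima form an open set $\mathcal O$ of full measure. The target is $\int_Ag$, which is the Bader charge when $g=\rho$.

We denote the eigenvalues of $\nabla^2\rho$ by $\lambda_1\le\dots\le\lambda_d$. A *bond point* is a critical point $\sigma$ with exactly one positive eigenvalue. Its stable manifold $W^s(\sigma)$ is a hypersurface, and the two branches of its unstable manifold are its *bond paths*.

### 2.2 The Weight Method

Fix a closed ball $B_m$ centered at $m$ that contains no other critical point. A grid point $x$ is a *discrete maximum* if $\delta_e\rho(x)\le0$ for all $e$. At such a point, set $w_h(x)=\mathbf 1_{B_m}(x)$. At the other grid points, in order of decreasing density, set
$$w_h(x)=\frac{\sum_ec_e(\delta_e\rho(x))_+\,w_h(x+he)}{\sum_ec_e(\delta_e\rho(x))_+}. \tag{2}$$
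This is the rule of Yu and Trinkle (2011, equations (6)–(7)). A discrete maximum has $|v|=O(h)$, so it lies within $O(h)$ of a critical point. The radius of $B_m$ is therefore immaterial for small $h$.

With $\langle u,u'\rangle=h^d|V|\sum_xu(x)u'(x)$, the error of the method is
$$E_h(\rho,g)=\langle w_h,g\rangle-\int_Ag .$$
Let $\bar w_h$ equal $w_h(x)$ on the cell $x+hV$. Since $V=-V$,
$$E_h(\rho,g)=\int_M(\bar w_h-\mathbf 1_A)\,g+O(h^2). \tag{3}$$

Let $X_t$ be the Markov chain on the grid with generator
$$\mathcal L_hu=h^{-2}\sum_ec_e(\delta_e\rho)_+\,\delta_eu .$$
Every jump increases $\rho$, and $w_h(x)$ is the probability that the chain started at $x$ stops in $B_m$. Moreover $\mathcal L_hw_h=0$ at every grid point. Hence $\langle w_h,\mathcal L_h^*a\rangle=0$ for every grid function $a$, where
$$\mathcal L_h^*a=h^{-2}\sum_ec_e\big[(-\delta_e\rho)_+\,\delta_ea-(\delta_e\rho)\,a\big]. \tag{4}$$
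The numerical diffusion of the scheme is described by the Lipschitz matrix field
$$D=\tfrac12\sum_ec_e\,|e\cdot v|\,ee^T .$$
For $\Lambda=\mathbb Z^d$, it is $\operatorname{diag}(|\partial_1\rho|,\dots,|\partial_d\rho|)$.

## 3 Consistency and the Laplacian Test

We first record that the method converges for every Morse density.

**Proposition 1** (Consistency). *On each compact subset of $\mathcal O$, we have $|\bar w_h-\mathbf 1_A|\le Ce^{-c/h}$. Consequently $\bar w_h\to\mathbf 1_A$ in $L^1(M)$.*

The proof is in Appendix A.1.

The basin is invariant under the flow. Differentiating $\int_{\Phi_tA}a$ at $t=0$ therefore gives
$$\int_A\operatorname{div}(av)=0\qquad\text{for all } a\in C^\infty(M). \tag{5}$$
In particular $\int_A\Delta\rho=0$. This known value makes $g=\Delta\rho$ a convenient test, and the three-dimensional convergence exponents reported by Yu and Trinkle come from it.

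**Proposition 2** (The Laplacian test is always passed). *Let $\Delta_h\rho=h^{-2}\sum_ec_e\delta_e\rho$. Then $\langle w_h,\Delta_h\rho\rangle=0$ exactly, and $E_h(\rho,\Delta\rho)=O(h^2)$.*

*Proof.* By (4), $\mathcal L_h^*1=-\Delta_h\rho$. By (1) and the symmetry of $\mathcal N$, $\Delta_h\rho=\Delta\rho+O(h^2)$. ∎

The proof uses only that $w_h$ is a bounded solution of (2). It makes no comparison between $w_h$ and $\mathbf 1_A$.

## 4 Failure of Quadratic Convergence

### 4.1 Generic Densities

Our lower bound needs one point of the basin boundary at which the scheme diffuses across that boundary. Call a component of $\{\rho<c_0\}$ a *well* if its closure contains exactly one critical point, which is then a minimum.

**Assumption 2** (Diffusion across the boundary). *There is a bond point $\sigma$ with one bond path ending at $m$ and the other ending at a different maximum. Some point $p\in W^s(\sigma)$ lies in a well and has $D(p)$ positive definite.*

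The matrix $D(p)$ is positive definite whenever $v(p)$ is orthogonal to no vector of $\mathcal N$. Lemma C.1 shows that Assumption 2 is open and dense among densities with at least two maxima.

**Theorem 3** (A first-order change in the error). *Under Assumption 2, there are $\varphi\in C^\infty(M)$ and $\kappa\ne0$ with the following property. For every sufficiently small $s$, the density $\rho_s=\rho+s\varphi$ has the same critical points and basins as $\rho$, and*
$$\lim_{h\to0}\frac{E_h(\rho_s,\rho_s)-E_h(\rho,\rho)}{h}=\kappa s .$$

The proof is in Appendix B. Within this family, at most one density has charge error $o(h)$. A category argument turns this into a generic statement. Let $\mathcal D\subset C^\infty(M)$ be the open set of positive Morse densities with at least two local maxima.

**Theorem 4** (The generic order is at most one). *Let $\omega(h)>0$ satisfy $\omega(h)=o(h)$. For all $\rho$ in a residual subset of $\mathcal D$, and for every local maximum of $\rho$,*
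$$\limsup_{h\to0}\frac{|E_h(\rho,\rho)|}{\omega(h)}=\infty .$$

The proof is in Appendix C. The choice $\omega(h)=h/|\log h|$ excludes all the rates $O(h^{1+\epsilon})$ at once.

### 4.2 Densities with a Saddle Connection

If a bond path ends at a saddle, the convergence can be much slower.

**Proposition 5** (Arbitrarily small order). *Let $\Lambda=\mathbb Z^d$, $L=1$ and $\gamma\in(0,1)$. There are a positive Morse density $\rho$, a local maximum $m$ and a smooth integrand $g$ such that $\limsup_{h\to0}h^{-\gamma}|E_h(\rho,g)|>0$.*

The proof is in Appendix D. These densities still pass the Laplacian test at the quadratic rate.

## 5 The First-Order Error Term

### 5.1 Asymptotic Expansion

The leading error involves the mass that the flow has collected upstream of a point:
$$a(x)=\int_0^\infty g(\Phi_{-t}x)\,J_t(x)\,dt,\qquad J_t(x)=\exp\Big(-\int_0^t\Delta\rho(\Phi_{-s}x)\,ds\Big). \tag{6}$$
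This function solves $\operatorname{div}(av)=g$. For $d=2$ and $g=1$, the product $a|v|$ is the specific catchment area of the terrain $-\rho$ (Gallant and Hutchinson, 2011). The next assumption controls the singularities of $a$.

**Assumption 3** (Bond paths and eigenvalues).

*(a) Every bond path ends at a local maximum.*

*(b) At every bond point, $\lambda_d>2(\lambda_{d-1}-\lambda_1)$. At every critical point with $\lambda_{d-1}>0$, we have $\Delta\rho+2\lambda_1>0$.*

Part (a) is open and dense, as the proof of Lemma C.1 shows. Part (b) is open, and it holds automatically when $d=2$. Let $\Gamma$ be the union of the maxima, bond points and bond paths.

**Theorem 6** (First-order expansion). *Under Assumption 3, the function $a$ is $C^2$ on $M\setminus\Gamma$, and*
$$E_h(\rho,g)=\mathfrak c(\rho,g)\,h+o(h),\qquad \mathfrak c(\rho,g)=\frac12\int_A\operatorname{div}\big(D\nabla(\chi a)\big).$$
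*Here $\chi$ is the cutoff constructed in Appendix E. Away from the bond points, it vanishes near $\Gamma$ and equals one near $\partial A$. If $A$ is a piecewise smooth Lipschitz domain with outward normal $\nu$, then*
$$\mathfrak c(\rho,g)=\frac12\int_{\partial A}\nu\cdot D\nabla a\,dS, \tag{7}$$
*where the integral is understood as improper at the bond points.*

The proof is in Appendix E. For $g=\Delta\rho$ we have $a\equiv1$, so the coefficient vanishes, in agreement with Proposition 2. Under Assumptions 2 and 3, Theorem 3 gives $\mathfrak c(\rho_s,\rho_s)=\mathfrak c(\rho,\rho)+\kappa s$. Thus the charge error is asymptotic to a nonzero multiple of $h$ for a dense set of the densities in $\mathcal D$ that satisfy Assumption 3.

The expansion also justifies first-order extrapolation, since $2E_{h/2}-E_h=o(h)$. Extrapolation that assumes a quadratic rate leaves the error $\mathfrak c\,h/3+o(h)$.

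### 5.2 An Explicit Example

Let $\Lambda=\mathbb Z^2$ and $L=2\pi$. With $\xi=x_1+x_2$ and $\eta=x_1-x_2$, take
$$\rho=5+F(\xi)+3\cos\eta,\qquad F(\xi)=\cos2\xi+2\cos\xi .$$
The flow separates in these variables, and Assumption 3 holds. The basin of the origin is the rectangle $\{|\xi|<2\pi/3,\ |\eta|<\pi\}$, whose area is $4\pi^2/3$.

For $g=1$, the equation for $a$ is $\partial_\xi(F'a)-3\,\partial_\eta(a\sin\eta)=\frac12$. At $\xi=2\pi/3$ we have $F'=0$, $F''=3$ and $F'''=-3\sqrt3$. On this side, $a_0=a$ and $a_1=\partial_\xi a$ therefore satisfy
$$a_0-(a_0\sin\eta)'=\tfrac16,\qquad 2a_1-(a_1\sin\eta)'=\sqrt3\,a_0 .$$
With $\theta=\eta/2$, the solutions on $(0,\pi)$ that are bounded at $\eta=\pi$ are
$$a_0=-\frac{\log\sin\theta}{6\cos^2\theta},\qquad a_1\sin\eta=\sqrt3\,\tan^2\theta\int_\eta^\pi a_0(\eta')\cot^2(\eta'/2)\,d\eta' .$$

The sides $\eta=\pm\pi$ contribute nothing to (7), by symmetry. On the other two sides, $D=3|\sin\eta|\,I$ and $\nu\cdot\nabla a\,dS=a_1\,d\eta$. Exchanging the order of integration gives
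$$\mathfrak c=6\int_0^\pi a_1\sin\eta\,d\eta=4\sqrt3\int_0^{\pi/2}(-\log\sin\theta)\,\frac{\tan\theta-\theta}{\sin^2\theta}\,d\theta .$$
After integration by parts, the last integral equals $\int_0^{\pi/2}(\theta\cot\theta-1-\log\cos\theta)\cot\theta\,d\theta=1-\pi^2/12$. The area returned by the weight method is therefore
$$\frac{4\pi^2}{3}+\frac{12-\pi^2}{\sqrt3}\,h+o(h).$$

## 6 Discussion

The weight method is consistent, but it is not quadratically convergent in any dimension $d\ge2$. The Laplacian test cannot detect this. Our results are asymptotic and do not contradict the small errors observed on particular grids. Three questions remain.

**1. Removing the eigenvalue conditions.** Theorem 4 needs no such conditions. For $d\ge3$, however, we prove the matching upper bound only under Assumption 3(b). We expect $O(h)$ whenever stable and unstable manifolds meet transversally, but we have not proved it.

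**2. The rate after extrapolation.** Theorem 6 gives only a remainder $o(h)$. Whether extrapolation restores second order is open.

**3. Other densities and grids.** We treat smooth densities on uniform lattices. Nuclear cusps and adaptive grids require further estimates.

# Supplementary Materials

## A Supporting Lemmas

### A.1 Tracking of the Gradient Flow

**Lemma A.1** (Finite-time tracking). *For each $T$, uniformly over grid points $x$ and $\delta\in(0,1]$,*
$$\mathbb P_x\big(|X_T-\Phi_Tx|>\delta\big)\le Ce^{-c\delta^2/h}.$$

*Proof.* Lift the chain to $\mathbb R^d$. By (1), $\sum_ec_e(e\cdot v)_+e=v$, so the drift is $v+O(h)$. Jumps have size $O(h)$ and total rate $O(1/h)$. For each coordinate $Y_t$ of the martingale part, $\exp(\theta Y_t-Cht\theta^2)$ is therefore a supermartingale when $|\theta|\le1/h$. Taking $\theta=\pm c\delta/h$ gives $\mathbb P(\sup_{t\le T}|Y_t|>\delta)\le2e^{-c'\delta^2/h}$. Grönwall's inequality proves the claim for $\delta\ge C'h$. For smaller $\delta$ it holds after increasing $C$. ∎

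*Proof of Proposition 1.* Around each maximum, take a component of a superlevel set so small that it lies well inside a coordinate ball meeting no other component. For $m$, take it inside $B_m$, and for the other maxima take it outside $B_m$. For small $h$ the chain cannot leave these components, because $\rho$ increases at every jump. The flow carries a compact subset of $\mathcal O$, together with a neighborhood of it, into these components in bounded time. Lemma A.1 now gives the exponential bound, and dominated convergence gives the limit in $L^1$. ∎

### A.2 Repulsion from the Basin Boundary

Let $\sigma$ be a bond point whose bond paths end at maxima with basins $A_+$ and $A_-$. By the stable manifold theorem, there are smooth coordinates $z=(n,y)\in\mathbb R\times\mathbb R^{d-1}$, centered and orthonormal at $\sigma$, in which the local stable and unstable manifolds are $\{n=0\}$ and $\{y=0\}$. In these coordinates,
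$$\dot n=(\alpha+O(|z|))\,n,\qquad \dot y=-(B+O(|z|))\,y,\qquad \rho-\rho(\sigma)=\tfrac12\alpha n^2-\tfrac12y^TBy+O(|z|^3). \tag{8}$$
Here $\alpha=\lambda_d(\sigma)$, and $B$ is symmetric with extreme eigenvalues $\beta_-=-\lambda_{d-1}(\sigma)$ and $\beta_+=-\lambda_1(\sigma)$.

Put $Q_r=\{|n|\le r,\ |y|\le r\}$. For small $r$, we have $Q_{2r}\cap\{\pm n>0\}\subset A_\pm$. Indeed, an orbit from this set leaves a fixed larger box within $O(r)$ of the corresponding bond path. Fix $K\ge1$ with $\alpha K^2>2\beta_+$.

**Lemma A.2** (Basin invariance). *The following bounds hold for small $r$ and large $C_0$.*

*(a) If $z\in Q_r$, $|n|\ge K|y|$ and $|z|\ge C_0h$, then $|\bar w_h(z)-\mathbf 1_A(z)|\le Ce^{-c/h}$.*

*(b) For fixed $T$ and every grid point $x$ with $\Phi_Tx\in Q_{r/2}$,*
$$|w_h(x)-\mathbf 1_A(x)|\le C\exp\big(-c\,n(\Phi_Tx)^2/h\big).$$

*Proof.* (a) By (8), the grid point whose cell contains $z$ has the same sign of $n$ as $z$, and its density is at least $\rho(\sigma)+c|z|^2$. On $Q_{2r}$ we also have $\rho\le\rho(\sigma)+Cn^2$. Hence $|n(X_t)|\ge c'C_0h$ as long as the chain stays in $Q_{2r}$. For large $C_0$, the chain can neither stop there nor change the sign of $n$.

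It therefore reaches the set of points of $Q_{2r}\setminus\operatorname{int}Q_r$ that have this sign and satisfy $\rho\ge\rho(\sigma)$. That set is a compact subset of the basin containing $z$. Apply Proposition 1 and the strong Markov property.

(b) Put $n_0=n(\Phi_Tx)$. We may assume $n_0^2\ge h$. By Lemma A.1, outside an event of probability $Ce^{-cn_0^2/h}$ we have $X_T\in Q_r$ and $n(X_T)/n_0\ge\frac12$.

Choose $\tau>0$ so that $\Phi_tQ_r\subset Q_{3r/2}$ for $0\le t\le\tau$. For some $\theta\in(0,\frac12)$, the map $\Phi_\tau$ on $Q_r$ multiplies $n$ by at least $1+2\theta$ and $|y|$ by at most $1-\theta$. Call a step of duration $\tau$ good if it deviates from the flow by at most $\theta|n|$ in the chart, where $n$ is taken at the start of the step. A good step multiplies $n$ by at least $1+\theta$ and ends with $|y|\le r$ and $|n|\le2r$.

Repeat until $|n|\ge r$. By Lemma A.1, the probability that some step is not good is at most
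$$\sum_{k\ge0}C\exp\big(-c(1+\theta)^{2k}n_0^2/h\big)\le C'e^{-cn_0^2/h}.$$
If all steps are good, the chain reaches a fixed compact subset of the basin containing $x$, and Proposition 1 applies. ∎

### A.3 An Error Identity for Divergences

Let $\mathcal X$ be the completion of $C^\infty(M)$ in the norm
$$\|a\|_{\mathcal X}=\int_M\big(|a|+|\nabla a|+|v|\,|\nabla^2a|\big).$$
The maps $a\mapsto\operatorname{div}(av)$ and $a\mapsto\operatorname{div}(D\nabla a)$ extend continuously from $\mathcal X$ to $L^1$. For the second map, this holds because $D$ is Lipschitz and $|D|\lesssim|v|$. In particular, (5) holds on $\mathcal X$.

**Lemma A.3** (Error on a divergence). *For every $a\in\mathcal X$,*
$$\lim_{h\to0}\frac1h\int_M(\bar w_h-\mathbf 1_A)\operatorname{div}(av)=\frac12\int_A\operatorname{div}(D\nabla a).$$

*Proof.* The term containing $\mathbf 1_A$ vanishes by (5).

**Step 1: The limit for smooth $a$.** Write (4) as $\mathcal L_h^*=S_h-T_h$, where
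$$S_ha=\frac1{2h^2}\sum_ec_e|\delta_e\rho|\,\delta_ea,\qquad T_ha=\frac1{h^2}\sum_ec_e\,\delta_e\rho\,\big(a+\tfrac12\delta_ea\big).$$
Taylor expansion, (1) and the pairing of $e$ with $-e$ give $T_ha=\operatorname{div}(av)+O(h^2)$. Since $\langle w_h,\mathcal L_h^*a\rangle=0$,
$$\int_M\bar w_h\operatorname{div}(av)=\langle w_h,S_ha\rangle+O(h^2).$$

The function $Z_e=|e\cdot v|\,(e\cdot\nabla a)$ is Lipschitz, and $|\delta_e\rho|\,\delta_ea=h^2Z_e(x+he/2)+O(h^4)$. As $Z_{-e}=-Z_e$,
$$\frac{S_ha(x)}h=\frac14\sum_ec_e\,\frac{Z_e(x+he/2)-Z_e(x-he/2)}h+O(h).$$
Extend this expression so that it is constant on each cell. It is uniformly bounded. At every point where all the $Z_e$ are differentiable, hence almost everywhere, it converges to
$$\tfrac14\sum_ec_e\,e\cdot\nabla Z_e=\tfrac12\operatorname{div}(D\nabla a).$$
Proposition 1 and dominated convergence give the stated limit.

**Step 2: A uniform bound.** It remains to prove that $|\int\bar w_h\operatorname{div}(av)|\le Ch\|a\|_{\mathcal X}$ for smooth $a$. The limit then extends to $\mathcal X$ by density.

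Let $b(x)$ be the average of $a$ over $x+hV$. The average of $\operatorname{div}(av)$ over this cell differs from $\operatorname{div}(bv)(x)$ by at most $Ch$ times the average of $|a|+|\nabla a|$. We also have $0\le w_h\le1$ and $\langle w_h,\mathcal L_h^*b\rangle=0$. It therefore suffices to bound $\langle1,|\mathcal L_h^*b+\operatorname{div}(bv)|\rangle$.

Substituting $(-\delta_e\rho)_+=h(-e\cdot v)_++O(h^2)$ into (4) gives
$$|\mathcal L_h^*b+\operatorname{div}(bv)|\lesssim h^2|b|+\sum_e|\delta_eb|+\frac{|v|}h\sum_e|\delta_eb-h\,e\cdot\nabla b|. \tag{9}$$
For each $t$ and $e$, the translated cells $x+the+hV$ tile $M$. Taylor's formula with integral remainder thus bounds the contribution of the first two terms by $Ch\int(|a|+|\nabla a|)$.

For the third term, fix a large $C_1$. Where $|v(x)|<C_1h$, this term is at most $C\sum_e(|\delta_eb|+h|\nabla b|)$, and the same bound applies. Where $|v(x)|\ge C_1h$, we have $|v(x)|\le2|v|$ on the translated cells for $0\le t\le1$. The second-order remainder then contributes at most $Ch\int|v||\nabla^2a|$. ∎

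### A.4 Regularity of the Collected Mass

Fix $\epsilon>0$, and put
$$P_t(x)=\exp\int_0^t\max\{\epsilon,-\lambda_1(\Phi_{-s}x)\}\,ds .$$

**Lemma A.4** (Derivatives along backward orbits). *If $F$ is $C^k$ near $\Phi_{-t}x$, then*
$$\big|\nabla^k[(F\circ\Phi_{-t})J_t](x)\big|\le C\,P_t(x)^kJ_t(x)\max_{j\le k}|\nabla^jF(\Phi_{-t}x)|, \tag{10}$$
*with $C$ independent of $t$ and $x$.*

*Let $O$ be open and backward invariant. Suppose that, for every compact subset of $O$, each critical point in the closure of its backward orbit satisfies $\Delta\rho>k(-\lambda_1)_+$, where $k\ge1$. Then (6) defines a $C^k$ solution of $\operatorname{div}(av)=g$ on $O$.*

*Proof.* The linearized backward flow from time $s$ to time $t$ has norm at most $P_t/P_s$. By induction, the derivative of $\Phi_{-t}$ of order $j\ge2$ solves the linearized equation with forcing $O(P_s^j)$. Since $P_s\le P_te^{-\epsilon(t-s)}$, variation of constants bounds this derivative by $CP_t^j$. The same bound follows for the derivatives of $\log J_t$ of order $j\ge1$. The chain rule gives (10).

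Because $\frac d{dt}\rho(\Phi_tx)=|v|^2$, orbits spend a uniformly bounded time outside any fixed neighborhood of the critical points. For small $\epsilon$, the hypothesis therefore gives $P_t^kJ_t\le Ce^{-ct}$ on compact subsets of $O$. We may thus differentiate (6) under the integral $k$ times. Differentiating it along an orbit gives $v\cdot\nabla a+a\Delta\rho=g$. ∎

## B Proof of Theorem 3

We perturb $\rho$ by a term that is cubic in the distance to the basin boundary. This changes the normal derivative of $a$ on a small patch of the boundary, while leaving the boundary and the flow on it unchanged.

**Step 1: Coordinates along an orbit.** Let $U\subset\{\rho<c_0\}$ be the well containing $p$, and label the basins so that $A=A_+$. Choose $\tau_1$ with $\Phi_{\tau_1}p\notin\overline U$. Choose $T$ so that $\Phi_{T+\tau}p\in\operatorname{int}Q_{r/2}$ for all $\tau\ge-1$.

For a small disc $\Sigma$ around $p$ in its level set, consider the tube
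$$\mathcal T=\{\Phi_\tau x:x\in\Sigma,\ -1<\tau<\tau_1\}.$$
It ends outside $\overline U$ and satisfies $\Phi_T\mathcal T\subset Q_{r/2}$. The function $u=n\circ\Phi_T$ has nonzero differential on $\Sigma$. Complete it to coordinates $(u,y')$ on $\Sigma$, and extend these so that they are constant along orbits. In the coordinates $(u,y',\tau)$ on $\mathcal T$,
$$v=\partial_\tau,\qquad A\cap\mathcal T=\{u>0\},\qquad |u|\asymp|n\circ\Phi_T| .$$
Write the volume element as $J\,du\,dy'\,d\tau$.

**Step 2: The perturbation.** Let $a$ be given by (6) with $g=\rho$. By Lemma A.4, it is smooth on $U$, and it is positive. Fix levels $\rho(p)<c_1<c_2<c_0$. Take a smooth $\psi(y',\tau)\ge0$ that is positive at $p$, and a smooth cutoff $\zeta(u)$ equal to one near zero. Define
$$q=-\frac{\partial_\tau\psi}{6Ja|\nabla u|^2}\bigg|_{u=0},\qquad \varphi=u^3\zeta(u)\,q(y',\tau).$$
Choose the supports so small that $\varphi$ has compact support in $\mathcal T\cap U\cap\{\rho<c_1\}$.

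Use a subscript $s$ for objects associated with $\rho_s$. The field $v_s=v+s\nabla\varphi$ agrees with $v$ on $\{u=0\}$ and near $\partial\mathcal T$. For small $s$, its orbits cross the tube and preserve the sign of $u$. Hence the critical points and the basins are unchanged.

**Step 3: The change in the collected mass.** Let $a_s$ be given on $U$ by (6) for the density and integrand $\rho_s$. Put $b=a_s-a$. This function vanishes at points whose backward orbits avoid $\operatorname{supp}\varphi$. In the tube,
$$\operatorname{div}(bv_s)=s\varphi-s\operatorname{div}(a\nabla\varphi)=-6s\,aq|\nabla u|^2u+O(u^2).$$
The left side equals $J^{-1}\partial_\tau(Jb)+s\nabla b\cdot\nabla\varphi+sb\Delta\varphi$.

Setting $u=0$ shows that $b=0$ on $\{u=0\}$. The last two terms are then $O(u^2)$. Comparing the coefficients of $u$ gives $\partial_\tau(J\partial_ub)=s\,\partial_\tau\psi$. Therefore
$$b=0\quad\text{and}\quad\nabla b=\frac{s\psi}J\,\nabla u\qquad\text{on }\{u=0\}. \tag{11}$$

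**Step 4: Splitting the integrand.** Take $\chi\in C_c^\infty(U)$ equal to one on $U\cap\{\rho\le c_2\}$. Then
$$\rho_s=\operatorname{div}(\chi a_sv_s)+G_s,\qquad G_s=(1-\chi)\rho-a_s\,v\cdot\nabla\chi .$$
For small $h$, a chain started in $\operatorname{supp}G_s$ never comes within one jump of $\operatorname{supp}\varphi$. Indeed, it cannot enter $U$ from outside, and if it starts inside $U$ its density is at least $c_2$. So the weights for $\rho_s$ and $\rho$ agree on $\operatorname{supp}G_s$.

Applying (3) and Lemma A.3 to both densities gives
$$E_h(\rho_s,\rho_s)-E_h(\rho,\rho)=\frac h2\int_A\operatorname{div}Y+E_h(\rho,G)+o(h),$$
where $Y=D_s\nabla(\chi a_s)-D\nabla(\chi a)$ and $G=-b\,v\cdot\nabla\chi$.

**Step 5: Evaluation of the two terms.** The field $Y$ is Lipschitz with compact support in $\mathcal T$, and $D_s=D$ on $\{u=0\}$. By (11) and the divergence theorem,
$$\frac12\int_A\operatorname{div}Y=\kappa s,\qquad \kappa=-\frac12\int_{\{u=0\}}\frac\psi J\,\frac{\nabla u^TD\nabla u}{|\nabla u|}\,dS .$$
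Since $D\ge0$ everywhere and $D(p)$ is positive definite, $\kappa<0$.

The function $G$ is smooth with compact support in $\mathcal T$. As $\psi$ vanishes where $\nabla\chi\neq0$ on $\{u=0\}$, (11) gives $G=O(u^2)$. Thus $G\mathbf 1_A$ is $C^{1,1}$, and $\langle\mathbf 1_A,G\rangle=\int_AG+O(h^2)$.

Each layer $jh\le|u|<(j+1)h$ of the tube contains $O(h^{1-d})$ grid points. By Lemma A.2(b),
$$|\langle w_h-\mathbf 1_A,G\rangle|\lesssim h\sum_{j\ge0}(j+1)^2h^2e^{-cj^2h}=O(h^{3/2}).$$
Hence $E_h(\rho,G)=o(h)$, which completes the proof. ∎

## C Proof of Theorem 4

### C.1 A Genericity Lemma

Cover $\mathcal D$ by countably many open sets $\mathcal U$ on which the critical points vary continuously and the balls $B_m$ can be kept fixed. Fix one such set and one maximum $m$.

**Lemma C.1.** *Assumption 2 holds on an open dense subset of $\mathcal U$.*

*Proof.* Openness follows from the continuous dependence of compact parts of stable and unstable manifolds.

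For density, we first show how to steer an orbit. Near a regular point, take first integrals $y\in\mathbb R^{d-1}$ that vanish on the orbit. Add $(\xi\cdot y)\theta$ to $\rho$, where $\xi\in\mathbb R^{d-1}$ and $\theta\ge0$ is a bump function. The derivative at $\xi=0$ of the exit value of $y$ is $\int\theta\,(\nabla y_i\cdot\nabla y_j)_{ij}\,dt$, which is positive definite. Small perturbations can therefore redirect the orbit onto any nearby orbit. The same holds in backward time.

Since $\mathcal O$ is open and dense, we can steer the bond paths, one at a time, so that they all end at maxima. As the level decreases, components of superlevel sets appear only at maxima and merge only at bond points (Milnor, 1963, §3). The graph $\Gamma$ is therefore connected, and some bond point $\sigma$ joins $m$ to a different maximum.

Next, steer an orbit of $W^s(\sigma)\setminus\{\sigma\}$ in backward time so that it originates at a minimum. This orbit contains a point $p_0$ in a well.

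Finally, choose $\xi\in\mathbb R^d$ orthogonal to no $e\in\mathcal N$. Add $\epsilon\,\xi\cdot(x-p_0)\,\theta((x-p_0)/\delta)$ to $\rho$, where $\theta$ is a bump function equal to one near zero. Follow the perturbed orbit backward from a point downstream of the support. The field has changed by $O(\epsilon)$ during a time $O(\delta)$, so this orbit passes through a point $p=p_0+O(\epsilon\delta)$. The new gradient there is $v(p_0)+\epsilon\xi+O(\epsilon\delta)$. If $\delta$ and then $\epsilon$ are small, this vector is orthogonal to no $e\in\mathcal N$. Thus $D(p)$ is positive definite. ∎

### C.2 Main Proof of Theorem 4

Call $\rho$ *tie-free* if distinct neighboring grid points have different densities for every $h$. Tie-free densities form a residual set.

For fixed $h$, the map $\rho\mapsto E_h(\rho,\rho)$ is continuous at each tie-free density. Indeed, the set of discrete maxima is locally constant there, so the weights are continuous by (2). The exact integral is continuous by dominated convergence, since each point of $\mathcal O$ stays in the corresponding basin under small perturbations.

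It suffices to show that each set
$$\mathcal Z_j=\{\rho\in\mathcal U:|E_h(\rho,\rho)|\le j\,\omega(h)\text{ for all }h\le1/j\}$$
is nowhere dense. Suppose that $\mathcal Z_j$ is dense in a nonempty open set $\mathcal U'\subset\mathcal U$. By continuity, it contains every tie-free density in $\mathcal U'$.

By Lemma C.1, one such density $\rho$ satisfies Assumption 2. Take $\varphi$ from Theorem 3. Each possible tie excludes at most one value of $s$. So there is a small $s\ne0$ for which $\rho_s$ is tie-free and lies in $\mathcal U'$. Both $\rho$ and $\rho_s$ then have charge error $O(\omega(h))=o(h)$. This contradicts $\kappa s\ne0$. ∎

## D Proof of Proposition 5

Let $d=2$ and $\alpha=\gamma/2$.

**Step 1: The density.** Take a Morse function $F$ on the circle with one maximum and one minimum, equal to $\alpha x_1^2/2$ near zero. Near each of the circles $x_2=0$ and $x_2=\frac12$, set $\rho=F(x_1)+b(x_1)t^2/2$, where $t$ is the signed distance to the circle. Choose $b$ smooth, with $b=-1$ near the minimum of $F$ and $b=1$ near its maximum.

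Extend $\rho$ from thin collars to a Morse function on $0\le x_2\le\frac12$, reflect it in $x_2=0$, and add a constant to make it positive. The two circles are invariant and contain no local maximum. Every basin therefore lies in one of the two open half-cylinders.

For some $r<\frac14$, the density equals $\text{const}+\alpha x_1^2/2-x_2^2/2$ on $[-r,r]^2$. Let $g\ge0$ be smooth, supported in the upper half-cylinder, and at least one on $[-r,r]\times[r/4,r/2]$.

**Step 2: Reaching the mirror.** For the quadratic density, the two coordinates of the chain evolve independently. When $x_2/h=k\ge1$, it decreases by one at rate $k-\frac12\ge k/2$. When $|x_1|/h=k$, it increases by one at rate at most $\alpha(k+1)$.

Start with $|x_1|\le rh^\gamma/10$ and $x_2\in[r/4,r/2]$. At time $T=2\log(1/h)$, for small $h$,
$$\mathbb E\,[x_2(T)/h]\le r/2<\tfrac14,\qquad \mathbb E\,|x_1(T)|\le(|x_1(0)|+h)\,h^{-\gamma}\le r/8 .$$
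By Markov's inequality, the chain reaches $x_2=0$ before leaving the square with probability at least $\frac12$. By symmetry, it then stops at one of the upper maxima with probability at most $\frac12$.

**Step 3: The loss of mass.** The weights of the upper maxima sum to at most one everywhere. By Step 2, they sum to at most $\frac34$ on a set of grid points with $g$-mass at least $ch^\gamma$. The exact integrals over the upper basins sum to $\int_Mg$. The errors therefore sum to at most $-c'h^\gamma+O(h^2)$, and one of these finitely many basins satisfies the claim.

For $d>2$, add $\sum_{j\ge3}(1+\cos2\pi x_j)$ to $\rho$. The new coordinates evolve independently of the first two, and the argument is unchanged. ∎

## E Proof of Theorem 6

**Step 1: Regularity away from $\Gamma$.** By Assumption 3(a), the set $\Gamma$ is compact. Forward orbits that start sufficiently close to $\Gamma$ stay close to it. This follows from (8) near the bond points, from continuous dependence along the bond paths, and from attraction near the maxima.

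The backward orbit of a compact subset of $M\setminus\Gamma$ therefore keeps a positive distance from $\Gamma$. Every critical point in its closure has $\lambda_{d-1}>0$. Assumption 3(b) and Lemma A.4 show that $a\in C^2(M\setminus\Gamma)$ and $\operatorname{div}(av)=g$.

**Step 2: Integrability at a bond point.** Use the coordinates (8), with $r$ so small that $\Gamma\cap Q_r=\{y=0\}\cap Q_r$. Let $W=\{z\in Q_r:y\ne0,\ |n|\le2K|y|\}$. We claim that
$$\int_W\Big(\frac{|a|}{|z|}+|\nabla a|+|z|\,|\nabla^2a|\Big)<\infty. \tag{12}$$

Fix a small $\epsilon>0$ and put $\mu=-\Delta\rho(\sigma)$. Shrink $r$ so that the rates in (8), the Hessian eigenvalues and $\Delta\rho$ are within $\epsilon$ of their values at $\sigma$. Let $W_j$ consist of the points of $W$ whose backward exit time from $Q_r$ lies in $[j,j+1)$. These orbits exit through $|y|=r$, so
$$e^{-(\beta_++\epsilon)j}\lesssim|z|\lesssim e^{-(\beta_--\epsilon)j}\qquad\text{on }W_j. \tag{13}$$
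On $\Phi_{-j}W_j$ we then have $|n|\lesssim e^{-(\alpha+\beta_--2\epsilon)j}$. Liouville's formula gives
$$|W_j|\lesssim e^{-(\mu+\alpha+\beta_--3\epsilon)j}. \tag{14}$$

The sets $\Phi_{-j}W_j$ lie in a single compact subset of $M\setminus\Gamma$. Applying (10) to the identity
$$a=\int_0^j(g\circ\Phi_{-t})J_t\,dt+(a\circ\Phi_{-j})J_j$$
gives, on $W_j$ and for $k=0,1,2$,
$$|\nabla^ka|\lesssim(1+j)+(1+j)\,e^{(k\beta_++\mu+3\epsilon)j}.$$

Multiply by $|z|^{k-1}$ and integrate. The first term has finite total integral, because $1+j\lesssim1+|\log|z||$ and $d\ge2$. By (13) and (14), the integral of the second term over $W_j$ is at most
$$C(1+j)\,e^{(2(\beta_+-\beta_-)-\alpha+7\epsilon)j}$$
for each $k$. For small $\epsilon$ this is summable by Assumption 3(b), which proves (12).

**Step 3: The cutoff.** Near each bond point, let $\chi$ be a smooth function of $|y|/|n|$ that equals one for $|n|\le K|y|$ and zero for $|n|\ge2K|y|$. Then $|\nabla^k\chi|\lesssim|z|^{-k}$. Apart from the bond points, $\Gamma$ lies in $\mathcal O$. A partition of unity therefore extends $\chi$ smoothly to the rest of $M$ so that, away from the bond points, it vanishes near $\Gamma$ and equals one near $M\setminus\mathcal O$.

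The function $\chi a$ is $C^2$ away from the bond points. Cutting it off smoothly within distance $\delta$ of them changes it, in $\|\cdot\|_{\mathcal X}$, by at most a constant times the part of the integrals (12) over $|z|\le2\delta$. This tends to zero. After mollification, we conclude that $\chi a\in\mathcal X$.

**Step 4: The expansion.** Write
$$g=\operatorname{div}(\chi av)+R,\qquad R=(1-\chi)g-a\,v\cdot\nabla\chi .$$
Near a bond point, $R$ is supported in the cone $|n|\ge K|y|$, and $|R|/|z|$ is integrable by (12). Away from the bond points, $R$ is supported in a compact subset of $\mathcal O$. Proposition 1 and Lemma A.2(a) give
$$\Big|\int_M(\bar w_h-\mathbf 1_A)R\Big|\le Ce^{-c/h}+C_0h\sum_\sigma\int_{|z|\le C_0h}\frac{|R|}{|z|}=o(h).$$
The expansion now follows from (3) and Lemma A.3.

For (7), cut off the field $D\nabla(\chi a)$ within distance $\delta$ of the bond points, and apply the divergence theorem on $A$. Since $|D|\lesssim|z|$, the derivative of this cutoff contributes at most $C\int_{|z|\le2\delta}|\nabla(\chi a)|$. This tends to zero with $\delta$. As $\chi=1$ near the rest of $\partial A$, formula (7) follows. ∎
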